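\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate,algorithm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Grid}{\mathsf{G}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\SchrijverP}{\textsc{Schrijver}}
\newcommand{\KneserP}{\textsc{Kneser}}
\newcommand{\Agree}{\textsc{Agreeable-Set}}

\begin{document}

\title{\bf A Deterministic Single-Exponential Algorithm\\ for the Kneser and Schrijver Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every coloring of the Kneser graph $K(n,k)$, or of its Schrijver subgraph $S(n,k)$, with $n-2k+1$ colors has a monochromatic edge. The \KneserP{} and \SchrijverP{} problems ask to find such an edge using queries to the coloring. Haviv gave a randomized algorithm for both problems with running time $n^{O(1)}\cdot k^{O(k)}$.

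We give a deterministic algorithm with running time $2^{O(k)}\cdot n\cdot\log^{O(1)}n$. For the \SchrijverP{} problem we prove a lower bound that matches, up to a polynomial, the better of this algorithm and exhaustive search: for all $n\geq 2k+2$, every randomized algorithm needs $\min(N,2^k n)^{\Omega(1)}$ queries, where $N$ is the number of vertices of $S(n,k)$. As an application, the \Agree{} problem with $m$ items and $\ell\geq m-O(\log m)$ agents can be solved in deterministic polynomial time.
\end{abstract}

\section{Introduction}

Let $n$ and $k$ be positive integers with $n\geq 2k$. The Kneser graph $K(n,k)$ has a vertex for each $k$-subset of $[n]=\{1,\ldots,n\}$ and an edge for each pair of disjoint sets. A set is \emph{stable} if no two of its elements are neighbors on the cycle $1,2,\ldots,n$, and the stable $k$-sets induce the Schrijver graph $S(n,k)$. Settling a conjecture of Kneser, Lov\'asz~\cite{Lov78} deduced from the Borsuk--Ulam theorem that $K(n,k)$ has chromatic number $n-2k+2$. Schrijver~\cite{Sch78} showed that $S(n,k)$ already requires this many colors.

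These theorems give rise to two total search problems. An instance of the \KneserP{} problem, proposed by Deng, Feng, and Kulkarni~\cite{DFK17}, is an oracle for a coloring of $K(n,k)$ with $n-2k+1$ colors, and a solution is a monochromatic edge. The \SchrijverP{} problem is the same task on $S(n,k)$. An algorithm for the second problem also solves the first, by ignoring the unstable sets. When the coloring is described by a circuit, the \SchrijverP{} problem is $\mathsf{PPA}$-complete, as shown by Haviv~\cite{HavFair}. He also asked there for unconditional lower bounds on the number of queries needed for the two problems.

In~\cite{HavFPT}, Haviv proved that both problems are fixed-parameter tractable with respect to $k$, by giving a randomized algorithm with running time $n^{O(1)}\cdot k^{O(k)}$. His algorithm samples vertices to find a color class most of whose members share an element, and then discards the color and the element. When $O(k^4)$ elements remain, it searches exhaustively. To our knowledge, this has remained the best fixed-parameter bound for either problem. Later work treats colorings with fewer colors~\cite{HavCycles} and Kneser hypergraphs~\cite{HavHyper}.

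\subsection{Our Contribution}

Our main result removes the randomness, makes the dependence on $k$ single-exponential, and makes the dependence on $n$ almost linear.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $n\geq 2k$ and an oracle for a coloring of $S(n,k)$ with $n-2k+1$ colors, finds a monochromatic edge in time $2^{O(k)}\cdot n\cdot\log^{O(1)}n$. The same holds for $K(n,k)$.
\end{theorem}

The graph $S(n,k)$ has $N(n,k)=\frac nk\binom{n-k-1}{k-1}$ vertices (see~\cite[Claim~3.2]{HavFPT}). When $n$ is close to $2k$ this is much smaller than $2^k$, and exhaustive search is faster. We show that one of the two algorithms is always optimal up to a polynomial.

\begin{theorem}\label{thm:lower}
There is a constant $\varepsilon>0$ such that for all $k\geq1$ and $n\geq 2k+2$, every randomized algorithm that solves the \SchrijverP{} problem on $S(n,k)$ with probability at least $1/2$ makes, in the worst case, at least $\min(N(n,k),\,2^k n)^{\varepsilon}$ queries.
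\end{theorem}

We add some comments on the two theorems.
\begin{itemize}
\item For $n\geq 2k+2$, the deterministic time complexity and the randomized query complexity of the \SchrijverP{} problem are both $\min(N(n,k),2^kn)^{\Theta(1)}$. In particular, $2^{\Omega(k)}$ queries are needed for $n=3k$, so no algorithm runs in time $2^{o(k)}\cdot n^{O(1)}$. This answers the question of~\cite{HavFair} for Schrijver graphs.
\item The two excluded cases are easy. The graph $S(2k,k)$ is a single edge, and $S(2k+1,k)$ is an odd cycle, on which binary search applies.
\item We do not determine the best constant in the exponent, and the one in our proof of Theorem~\ref{thm:main} is large.
\item We do not know whether Theorem~\ref{thm:lower} holds for the \KneserP{} problem. There we prove only that deterministic algorithms need $k^{\Omega(\log k)}$ queries when $n\geq 2k+\sqrt k$ (Proposition~\ref{prop:kneser}).
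\end{itemize}

If only queries are counted, a separate argument brings the base of the exponent down to $4$.

\begin{theorem}\label{thm:queries}
The \SchrijverP{} problem on $S(n,k)$ can be solved deterministically with at most $(n-2k+1)\binom{2k-1}{k}+1$ queries.
\end{theorem}

Finally, consider the \Agree{} problem of Manurangsi and Suksompong~\cite{MS19}. Here $\ell$ agents have monotone utility functions $u_1,\ldots,u_\ell$ on the subsets of $[m]$, given by oracles. The task is to find a set $S$ of at most $\min(\lfloor\frac{m+\ell}{2}\rfloor,m)$ items such that $u_i(S)\geq u_i([m]\setminus S)$ for all $i$. A randomized polynomial-time algorithm for $\ell\geq m-O(\log m/\log\log m)$ was given in~\cite{HavFPT}. Theorem~\ref{thm:main} yields the following improvement.

\begin{corollary}\label{cor:agree}
The \Agree{} problem with $m$ items and $\ell<m$ agents has a deterministic algorithm with running time $2^{O(m-\ell)}\cdot m^{O(1)}$. This is polynomial for $\ell\geq m-O(\log m)$.
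\end{corollary}

\subsection{Proof Overview of Theorem~\ref{thm:main}}

One might hope to continue the elimination process of~\cite{HavFPT} until $O(k)$ elements remain. A construction of Kiselev and Kupavskii (see~\cite{KK}) indicates the difficulty: for $k\geq3$ and $n=2(k-1)^2$, some optimal proper coloring of $K(n,k)$ has no color class whose members share an element. Exhaustive search on that many elements still costs $k^{\Theta(k)}$.

We therefore use a weaker notion than a common element. We call $y$ a \emph{center} of a family if a uniformly random set through $y$ contains a member of the family with probability greater than $3/4$. An intersecting family has at most one center. Suppose that we query all vertices inside a set $X$ of $84k$ elements and see no monochromatic edge. If at least $|X|$ colors appear, we can discard $X$ together with $|X|$ of these colors. If fewer appear, we show that one of them has a center in $X$, and we record this center without discarding anything. Both outcomes are progress, unless the center of that color was already recorded.

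The main task is thus to choose $X$ so that no recorded center is found again. This is easy as long as many elements are not centers. Otherwise, each element $y$ outside a set $D$ of size $O(k)$ is the center of some color $i_y$. Given a partition of the ground set into two sides, call $y$ \emph{blocked} if we know a vertex of color $i_y$ that lies entirely on the side opposite to $y$. If many elements on one side are blocked, we choose $X$ among them. Their colors $i_y$ cannot appear inside $X$ without revealing a monochromatic edge.

To find such a partition, we follow $2^{O(k)}\log n$ partitions that form a universal family. For each of them we query all vertices made of blocked elements and elements of $D$. The answers may block more elements, and we repeat. Using the Borsuk--Ulam theorem, we prove that if this process stabilizes while every partition has only $O(k)$ blocked elements, then the queried vertices already span a monochromatic edge.

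\subsection{Outline}

Section~\ref{sec:pre} fixes notation and lists the tools we use. Section~\ref{sec:structure} contains the structural results, and Section~\ref{sec:algo} turns them into the algorithm of Theorem~\ref{thm:main}. Theorem~\ref{thm:queries} is proved in Section~\ref{sec:queries}, the lower bounds in Section~\ref{sec:lower}, and Corollary~\ref{cor:agree} in Section~\ref{sec:agree}.

\section{Preliminaries}\label{sec:pre}

\subsection{Computational Model}

The input coloring is denoted by $c$. A query lists the $k$ elements of a vertex $A$ and is answered by $c(A)\in[n-2k+1]$. Running times refer to a random access machine. Our lower bounds count queries only.

\subsection{Kneser and Schrijver Graphs}

For $X\subseteq[n]$, let $V[X]$ be the family of vertices of $S(n,k)$ contained in $X$. For a family $\calQ$ of vertices, let $\calQ_i$ consist of its members of color $i$. A family is \emph{intersecting} if any two of its members have a common element. Thus $\calQ$ spans no monochromatic edge exactly when every $\calQ_i$ is intersecting.

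\begin{theorem}[\cite{Sch78}]\label{thm:sch}
If $X\subseteq[n]$ and $|X|\geq2k$, then every proper coloring of $V[X]$ uses at least $|X|-2k+2$ colors.
\end{theorem}

Schrijver's theorem is the case $X=[n]$. The general case follows because the $k$-sets that are stable in the cyclic order induced on $X$ belong to $V[X]$ and span a copy of $S(|X|,k)$. We also use the Borsuk--Ulam theorem directly.

\begin{theorem}[\cite{Bor33}]\label{thm:BU}
Every continuous odd map from $\{x\in\R^d:\|x\|_\infty=1\}$ to $\R^{d-1}$ has a zero.
\end{theorem}

\subsection{Biased Measures}

A \emph{$p$-random set} $R\subseteq[n]$ includes each element independently with probability $p\in(0,1)$. For a monotone function $f$ from the subsets of $[n]$ to $\{0,1\}$, put
\[\mu(p)=\Pr[f(R)=1]\qquad\text{and}\qquad I_j(p)=\Pr[f(R\cup\{j\})\neq f(R\setminus\{j\})].\]
We need the Margulis--Russo formula $\mu'=\sum_jI_j$ and three standard identities for the $p$-biased Fourier coefficients of $f$ (see~\cite[Section~8.4]{OD14}):
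\[\sum_{S\neq\emptyset}\hat f(S)^2=\mu(1-\mu),\qquad \sum_S|S|\hat f(S)^2=p(1-p)\sum_jI_j,\qquad \hat f(\{j\})^2=p(1-p)I_j^2.\]
Comparing the coefficients of each $\hat f(S)^2$ gives
\begin{equation}\label{eq:fourier}
2\mu(1-\mu)\leq p(1-p)\sum_j\big(I_j+I_j^2\big).
\end{equation}

\subsection{Universal Families}

A family $\calR$ of subsets of $[n]$ is \emph{$(n,t)$-universal} if for every $t$-set $T\subseteq[n]$ and every $T'\subseteq T$, some $R\in\calR$ satisfies $R\cap T=T'$.

\begin{theorem}[Naor, Schulman, and Srinivasan~\cite{NSS95}]\label{thm:NSS}
For $n\geq t\geq2$, an $(n,t)$-universal family of size $2^{O(t)}\log n$ can be constructed deterministically in time $2^{O(t)}\cdot n\log n$.
\end{theorem}

\section{Colorings of Induced Subgraphs of Schrijver Graphs}\label{sec:structure}

\subsection{Centers of Intersecting Families}

For a family $\calF$ of non-empty subsets of $[n]$, let $\mu_p(\calF)$ be the probability that a $p$-random set contains a member of $\calF$. If $\calF$ is intersecting, then a set and its complement cannot both contain a member, so $\mu_{1/2}(\calF)\leq1/2$.

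\begin{definition}
An element $y\in[n]$ is a \emph{center} of $\calF$ if, for a $\frac12$-random set $R$, the set $R\cup\{y\}$ contains a member of $\calF$ with probability greater than $3/4$.
\end{definition}

Note that a center of $\calF$ is also a center of every family that contains $\calF$.

\begin{lemma}\label{lem:unique}
An intersecting family has at most one center, and this center belongs to one of its members.
\end{lemma}

\begin{proof}
Suppose that $y\neq y'$ are centers of $\calF$, and let $R$ be $\frac12$-random. Given $y\in R$, the probability that $R$ contains no member of $\calF$ is less than $1/4$. Given both $y\in R$ and $y'\notin R$, it is therefore less than $1/2$. Under the same two conditions, by symmetry, $[n]\setminus R$ contains no member with probability less than $1/2$. Hence some set and its complement both contain members, and $\calF$ is not intersecting. For the second assertion, if $y$ belongs to no member, then the probability in the definition equals $\mu_{1/2}(\calF)\leq1/2$.
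\end{proof}

The next lemma is a rough stability statement for the biased Erd\H{o}s--Ko--Rado theorem. Results of this type are due to Friedgut~\cite{Fri08}, and Ellis, Keller, and Lifshitz~\cite{EKL19} derived such results from the Margulis--Russo formula. The form we need has a short proof.

\begin{lemma}\label{lem:stability}
If $\calF$ is intersecting and has no center, then $\mu_{1/6}(\calF)<1/7$.
\end{lemma}

\begin{proof}
We may assume that $\calF\neq\emptyset$. Let $f$ indicate the sets that contain a member of $\calF$, so that $\mu(p)=\mu_p(\calF)\in(0,1)$. For a $p$-random set $R$ we have $I_j(p)\leq\Pr[f(R\cup\{j\})=1]$. The right-hand side is non-decreasing in $p$ and is at most $3/4$ at $p=1/2$. So for $p\leq1/2$, inequality~\eqref{eq:fourier} gives $2\mu(1-\mu)\leq\frac74\,p(1-p)\,\mu'$, that is,
\[\frac{d}{dp}\ln\frac{\mu}{1-\mu}\geq\frac87\cdot\frac{d}{dp}\ln\frac{p}{1-p}.\]
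We integrate from $1/6$ to $1/2$ and use $\mu(1/2)\leq1/2$ to get
$\frac{\mu(1/6)}{1-\mu(1/6)}\leq5^{-8/7}<\frac16$.
\end{proof}

\begin{corollary}\label{cor:center}
Let $X\subseteq[n]$ have size $84k$. In every proper coloring of $V[X]$ with at most $84k$ colors, some color class has a center in $X$.
\end{corollary}

\begin{proof}
Let $R$ be $\frac16$-random. At least $|X\cap R|-2k+1$ colors appear on $V[X\cap R]$. This follows from Theorem~\ref{thm:sch} if $|X\cap R|\geq2k$, and is trivial otherwise. Taking expectations, the sum of $\mu_{1/6}(\calF)$ over the color classes $\calF$ is at least $14k-2k+1>84k/7$. By Lemma~\ref{lem:stability} some class has a center, and by Lemma~\ref{lem:unique} this center lies in $X$.
\end{proof}

\subsection{Blocked Elements}\label{sec:blocked}

Consider the following setting. A set $U\subseteq[n]$ is partitioned into $D$ and $Y$, where $|D|\geq2k$. We have a set $C$ of $|U|-2k+1$ colors, distinct colors $i_y\in C$ for $y\in Y$, and a family $\calQ\subseteq V[U]$ whose colors all lie in $C$.

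\begin{definition}\label{def:blocked}
An element $y\in Y$ is \emph{blocked} with respect to $R\subseteq[n]$ if some $A\in\calQ_{i_y}$ satisfies either $y\in R$ and $A\cap R=\emptyset$, or $y\notin R$ and $A\subseteq R$. The set of these elements is denoted by $B(R)$.
\end{definition}

The following lemma is the key to our algorithm.

\begin{lemma}\label{lem:blocked}
In the above setting, let $t\leq|U|$ and let $\calR$ be $(n,t)$-universal. Suppose that
\[|D\cup B(R)|<t\quad\text{and}\quad V[D\cup B(R)]\subseteq\calQ\qquad\text{for every }R\in\calR.\]
Then $\calQ$ spans a monochromatic edge.
\end{lemma}

\begin{proof}
Assume that every $\calQ_i$ is intersecting. Write $\alpha_+=\max(\alpha,0)$. For $i\in C$, $x\in\R^U$, and $\theta\geq0$, define
\[\psi_i(x,\theta)=\sum_{A\in\calQ_i}\Big(\min_{a\in A}x_a-\theta\Big)_+-\sum_{A\in\calQ_i}\Big(\min_{a\in A}(-x_a)-\theta\Big)_+.\]
This function is continuous, and it is odd in $x$. Since $\calQ_i$ is intersecting, at most one of the two sums is nonzero.

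Let $\theta(x)$ be the $t$th largest of the numbers $|x_j|$, $j\in U$. This is a continuous even function. Put $\tilde x_j=\sgn(x_j)\cdot(|x_j|-\frac12)_+$. The set $E=C\setminus\{i_y:y\in Y\}$ has size $|D|-2k+1\geq1$, so we can fix a color $e\in E$. Consider the equations
\begin{align}
x_y+2\psi_{i_y}(x,\theta(x))&=0&&\text{for }y\in Y,\label{eq:Y}\\
\psi_i(x,0)&=0&&\text{for }i\in E\setminus\{e\},\label{eq:E}\\
\sum_{j\in U}\tilde x_j\cdot j^h&=0&&\text{for }h=0,1,\ldots,2k-2.\label{eq:moments}
\end{align}
Their number is $(|C|-1)+(2k-1)=|U|-1$, and their left-hand sides are continuous and odd. By Theorem~\ref{thm:BU}, they have a common solution $x$ with $\|x\|_\infty=1$.

We first locate the support of $x$. Let $T\subseteq U$ consist of $t$ indices with the largest values of $|x_j|$, with ties broken arbitrarily. It contains every $j$ with $|x_j|>\theta(x)$. Choose $R\in\calR$ with $R\cap T=\{j\in T:x_j>0\}$, and let $y\in T\cap Y$.
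\begin{itemize}
\item If $x_y<0$, then by~\eqref{eq:Y} some $A\in\calQ_{i_y}$ has $x_a>\theta(x)$ for all $a\in A$. Hence $A\subseteq R$ and $y\notin R$.
\item If $x_y>0$, then by~\eqref{eq:Y} some $A\in\calQ_{i_y}$ has $x_a<-\theta(x)$ for all $a\in A$. Hence $A\subseteq T\setminus R$ and $y\in R$.
\end{itemize}
In both cases $y\in B(R)$. So every $j\in T$ with $x_j\neq0$ lies in $D\cup B(R)$, a set of size less than $t$. It follows that $x$ vanishes somewhere on $T$. Therefore $\theta(x)=0$, the whole support of $x$ lies in $T$, and so it lies in $D\cup B(R)$.

Next, $\tilde x\neq0$, and we claim that its nonzero entries, read in order, change sign at least $2k-1$ times. Otherwise, by placing a root at each sign change, we would get a polynomial $g$ of degree at most $2k-2$ with $\tilde x_j\,g(j)>0$ whenever $\tilde x_j\neq0$, contrary to~\eqref{eq:moments}. Take indices $j_1<\cdots<j_{2k}$ along which $\tilde x$ is nonzero and alternates in sign. The sets $A=\{j_1,j_3,\ldots,j_{2k-1}\}$ and $A'=\{j_2,j_4,\ldots,j_{2k}\}$ are disjoint. They interlace on the cycle, so both are stable. They lie in the support of $x$, so both belong to $\calQ$.

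The entries of $x$ on $A$ have a common sign and absolute values greater than $1/2$. Hence $|\psi_{c(A)}(x,0)|>1/2$. By~\eqref{eq:E}, $c(A)\notin E\setminus\{e\}$. If $c(A)=i_y$ for some $y \in Y$, then~\eqref{eq:Y} and $\theta(x)=0$ give $|x_y|>1$, which is impossible. Thus $c(A)=e$. In the same way $c(A')=e$, contradicting the assumption that $\calQ_e$ is intersecting.
\end{proof}

The use of the moment curve in~\eqref{eq:moments} to produce stable sets follows the approach of B\'ar\'any~\cite{Bar78} and Schrijver~\cite{Sch78}. The additional ingredient is~\eqref{eq:Y}, which forces the solution to have a small support on which all vertices were queried.

\section{A Single-Exponential Algorithm for the \SchrijverP{} Problem}\label{sec:algo}

Throughout this section, $s=84k$ and $t=5s$. If $n\geq t$, we let $\calR$ be the $(n,t)$-universal family of Theorem~\ref{thm:NSS}. The algorithm works in rounds. We first describe one round and then analyze the whole run.

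\subsection{A Single Round}

\begin{definition}\label{def:state}
A \emph{state} consists of a set $U\subseteq[n]$, a set of colors $C\subseteq[n-2k+1]$, and, for each color $i$, a family $\calW_i$ of at most $2^s$ vertices of color $i$, such that:
\begin{enumerate}[(a)]
\item $|U|\geq2k$ and $|C|=|U|-2k+1$.
\item If $i\notin C$, then some member of $\calW_i$ is disjoint from $U$.
\item If $i\in C$, then $\calW_i$ is either empty or an intersecting family that has a center.
\end{enumerate}
A color $i\in C$ is \emph{anchored at $y$} if $y$ is the center of $\calW_i$. An element of $U$ is \emph{free} if no color of $C$ is anchored at it.
\end{definition}

A round queries only vertices of $V[U]$. We denote by $\calQ$ the family of vertices queried so far in the current round. Whenever a queried vertex $A$ receives a color $i$, the algorithm looks for a member of $\calQ_i\cup\calW_i$ that is disjoint from $A$. If there is one, it outputs this monochromatic edge and halts. By (b) and (c), as long as it has not halted,
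\begin{equation}\label{eq:running}
\text{all colors on $\calQ$ lie in $C$, and $\calQ_i\cup\calW_i$ is intersecting for every $i\in C$.}
\end{equation}
The round is described in Algorithm~\ref{alg:round}.

\begin{algorithm}[ht]
\caption{One round, starting from a state and from $\calQ=\emptyset$}\label{alg:round}
\begin{enumerate}
\item If $|U|<t$, query all of $V[U]$.
\item If there are at least $s$ free elements, let $X$ consist of $s$ of them and go to Step~5.
\item Choose an $s$-set $D\subseteq U$ that contains all free elements, and put $Y=U\setminus D$. For $y\in Y$, let $i_y$ be a color of $C$ anchored at $y$. Maintain the sets $B(R)$, $R\in\calR$, of Definition~\ref{def:blocked} for the current family $\calQ$. While all of them have size less than $4s$ and some $R\in\calR$ has $V[D\cup B(R)]\not\subseteq\calQ$, query a vertex of $V[D\cup B(R)]\setminus\calQ$.
\item Take $R\in\calR$ with $|B(R)|\geq4s$, and let $P$ be the larger of $B(R)\cap R$ and $B(R)\setminus R$. Let $X$ consist of $s$ elements $y\in P$ such that $i_y$ is the only color of $C$ anchored at $y$.
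\item Query all of $V[X]$.
\begin{enumerate}[(i)]
\item If at least $s$ colors appear on $V[X]$, remove $X$ from $U$ and remove $s$ of these colors from $C$. For each removed color $i$, let $\calW_i$ consist of one vertex of $V[X]$ of color $i$.
\item Otherwise, find a color $i$ whose class in $V[X]$ has a center, and let $\calW_i$ be this class.
\end{enumerate}
\end{enumerate}
\end{algorithm}

Define the \emph{potential} of a state as $|C|$ plus the number of colors of $C$ that are not anchored.

\begin{lemma}\label{lem:round}
All choices in Algorithm~\ref{alg:round} can be made. The round either outputs a monochromatic edge or ends in a state of smaller potential.
\end{lemma}

\begin{proof}
Suppose that no edge is output, so that~\eqref{eq:running} holds after every query. Then $|U|\geq t$, since otherwise Step~1 would exhibit a proper coloring of $V[U]$ with $|U|-2k+1$ colors, contrary to Theorem~\ref{thm:sch}.

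Consider Steps~3 and~4, if they are reached. The colors $i_y$ exist because no element of $Y$ is free, and they are distinct by Lemma~\ref{lem:unique}. We are thus in the setting of Section~\ref{sec:blocked}. The loop ends, since each iteration enlarges $\calQ$. If it ended with $|B(R)|<4s$ for all $R\in\calR$, then Lemma~\ref{lem:blocked} would give a monochromatic edge in $\calQ$. Hence the set $R$ of Step~4 exists, and $|P|\geq2s$. Only $|C|-|Y|=s-2k+1\leq s$ colors of $C$ are not of the form $i_y$, and each is anchored at no more than one element. So at least $s$ elements of $P$ are eligible for $X$.

In case~(i) of Step~5, both $|U|$ and $|C|$ drop by $s$, and the new set $U$ has at least $4s\geq2k$ elements. The vertices stored for the removed colors are disjoint from it. We therefore get a state, and its potential is smaller.

In case~(ii), Corollary~\ref{cor:center} provides a color $i\in C$ whose class in $V[X]$ has a center, and for any such color the center $y$ lies in $X$. It suffices to show that $i$ was not anchored before. Suppose that it was anchored at $y'$. Both $y$ and $y'$ are centers of the intersecting family $\calQ_i\cup\calW_i$, so $y'=y$ by Lemma~\ref{lem:unique}. Hence $y$ is not free, which means that $X$ was chosen in Step~4, and so $i=i_y$. Since $y\in B(R)$, some vertex of $\calQ_i$ lies on the side of the partition $(R,[n]\setminus R)$ opposite to $y$. All of $X$ lies on the same side as $y$. This vertex is therefore disjoint from the vertices of color $i$ in $V[X]$, contradicting~\eqref{eq:running}.
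\end{proof}

\subsection{The Full Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\geq t$, construct $\calR$ in time $2^{O(k)}n\log n$. Start from the state with $U=[n]$, $C=[n-2k+1]$, and all $\calW_i$ empty, and repeat Algorithm~\ref{alg:round}. The potential is a positive integer and is initially less than $2n$. By Lemma~\ref{lem:round}, a monochromatic edge is output within $2n$ rounds. It remains to implement a round in time $2^{O(k)}\log^{O(1)}n$.

During Step~3 each set $B(R)$ only grows, and queries are made only while it has fewer than $4s$ elements. Thus all queries made for one $R$ lie inside a single set of size less than $t$. It follows that $|\calQ|\leq(|\calR|+1)\cdot2^t=2^{O(k)}\log n$.

We keep doubly linked lists of the elements of $U$, of the free elements, and, for each element $y$, of the colors of $C$ anchored at $y$. We also store the center of each anchored color. A round changes $O(s)$ entries of these structures. The color $i_y$ is taken to be the first color in the list of $y$, so Step~3 never scans $Y$: from the color of a queried vertex we find the at most one $y$ that it can block, and we test this $y$ against each $R\in\calR$. The centers in Step~5 are found by enumerating the subsets of $X$. These operations, the choice of the next query, and the search for disjoint pairs take time polynomial in $2^t$, $|\calR|$, and $\log n$, as required.

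For $K(n,k)$, run the algorithm on the restriction of the coloring to the stable sets.
\end{proof}

\section{An Algorithm Based on Exterior Algebra}\label{sec:queries}

To prove Theorem~\ref{thm:queries}, we represent sets by wedge products, as in Lov\'asz's proof of the Bollob\'as set-pair inequality~\cite{Lov77}.

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
For $j\in[n]$ let $v_j=(1,j,\ldots,j^{2k-1})\in\R^{2k}$. Any $2k$ of these vectors are linearly independent. For a vertex $A=\{a_1<\cdots<a_k\}$, put $w_A=v_{a_1}\wedge\cdots\wedge v_{a_k}\in\bigwedge^k\R^{2k}$. The wedge product is a non-degenerate bilinear form on this $\binom{2k}{k}$-dimensional space, and $w_A\wedge w_{A'}=0$ if and only if $A\cap A'\neq\emptyset$.

Let $W_i$ be the span of the vectors $w_A$ of the queried vertices of color $i$. Suppose that no monochromatic edge has been seen so far. Then the form vanishes on $W_i\times W_i$ for every $i$. This has two consequences: $\dim W_i\leq\frac12\binom{2k}{k}=\binom{2k-1}{k}$, and the family $\{A:w_A\in W_i\}$ is intersecting. By Theorem~\ref{thm:sch}, some vertex belongs to none of these $n-2k+1$ families. The algorithm finds such a vertex by enumeration and queries it. Whatever the answer is, $\sum_i\dim W_i$ grows by one. Hence at most $(n-2k+1)\binom{2k-1}{k}$ queries can be made without seeing a monochromatic edge.
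\end{proof}

\section{Lower Bounds}\label{sec:lower}

Let $T(n,k)$ be the least worst-case number of queries of a randomized algorithm that solves the \SchrijverP{} problem on $S(n,k)$ with probability at least $1/2$ on every input. We bound it by a reduction from a discrete fixed-point problem.

\subsection{Labelings of Grids}

A labeling $\lambda:[M_1]\times\cdots\times[M_d]\to\{\pm1,\ldots,\pm d\}$ is \emph{admissible} if, for every $b\in[d]$, we have $\lambda(x)\neq b$ when $x_b=1$ and $\lambda(x)\neq-b$ when $x_b=M_b$. A \emph{conflict} is a pair of points with $\|x-x'\|_\infty\leq1$ and $\lambda(x)=-\lambda(x')$. Let $\Grid(M_1,\ldots,M_d)$ be the least worst-case number of queries of a randomized algorithm that, on every admissible labeling, queries both points of some conflict with probability at least $1/2$. We write $\Grid_d(M)$ when all $d$ sides equal $M$.

The function $\Grid$ is symmetric in its arguments. It is also non-decreasing in each of them, because a labeling extends to a larger grid by replacing $x_b$ with $\min(x_b,M_b)$.

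Query lower bounds for such problems are well known~\cite{HPV89,FISV,CT07,Bab16}. We need one that is uniform in the dimension and the side length, so we include a proof. It combines a hidden random path, in the spirit of those works, with the snake embedding of Chen, Deng, and Teng~\cite{CDT09}.

\begin{lemma}\label{lem:plane}
For every integer $m\geq2$, $\Grid_2(m^2)\geq m/26$.
\end{lemma}

\begin{proof}
Choose $h_0,\ldots,h_m\in[m]$ uniformly and independently. Let $h$ be the piecewise linear function on $[0,m^2]$ that interpolates the values $h(jm)=h_j$. It is $1$-Lipschitz. For $x\in[m^2]^2$, put $\delta(x)=x_2-h(x_1)$ and
\[\lambda(x)=\begin{cases}
-1&\text{if $|\delta(x)|\leq1$ and $x_1<m^2$,}\\
2\sgn(\delta(x))&\text{if $|\delta(x)|>1$, and either $|\delta(x)|\leq3$ or $x_1=1$,}\\
1&\text{otherwise.}
\end{cases}\]
This labeling is admissible, since $1\leq h\leq m^2$. The values of $\delta$ at neighboring points differ by at most $2$. Hence the labels $\pm2$ form no conflict, and every conflict contains a point with label $-1$ and $x_1=m^2-1$.

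Fix a deterministic algorithm with at most $T<m/26$ queries. In a \emph{modified run}, its $\tau$th query $x$ is answered correctly if $x_1\leq\tau m$, and is answered by $1$ otherwise. In this run the $\tau$th query is determined by $h_0,\ldots,h_{\tau-1}$. Its answer is wrong only if $x_1>\tau m$ and $|\delta(x)|\leq3$. For $x_1>\tau m$, the value $h(x_1)$ is a convex combination of $h_j$ and $h_{j+1}$ for some $j\geq\tau$. One of them has weight at least $1/2$, and once the other is fixed, at most $13$ of its values give $|\delta(x)|\leq3$. So the modified run differs from the true run with probability at most $13T/m<1/2$.

Since $Tm<m^2-1$, the modified run never receives the answer $-1$ at a point with $x_1=m^2-1$. The algorithm thus succeeds with probability less than $1/2$. Averaging extends this to randomized algorithms.
\end{proof}

\begin{lemma}\label{lem:fold}
For integers $f\geq1$ and $L\geq2$, $\Grid(fL,M_2,\ldots,M_d)\leq\Grid(4f+1,M_2,\ldots,M_d,L)$.
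\end{lemma}

\begin{proof}
Let $\Gamma\subseteq[4f+1]\times[L]$ consist of all cells $(a,w)$ with $a$ even, the cells $(a,1)$ with $a\equiv1\pmod4$, and the cells $(a,L)$ with $a\equiv3\pmod4$. It is a path from $(1,1)$ to $(4f+1,1)$ with more than $2fL$ cells. Two of its cells at $\ell_\infty$-distance $1$ are at most two steps apart along it. Let $\pi$ send the $j$th cell of $\Gamma$ to $\min(\lceil j/2\rceil,fL)$.

Given an admissible labeling $\lambda$ of the first grid, define
\[\lambda'(a,x_2,\ldots,x_d,w)=\begin{cases}
\lambda(\pi(a,w),x_2,\ldots,x_d)&\text{if }(a,w)\in\Gamma,\\
d+1&\text{if }(a,w)\notin\Gamma\text{ and }a\equiv1\pmod4,\\
-(d+1)&\text{if }(a,w)\notin\Gamma\text{ and }a\equiv3\pmod4.
\end{cases}\]
The only cells of $\Gamma$ with $a=1$ and with $a=4f+1$ are sent to $1$ and to $fL$, respectively. The label $d+1$ does not occur for $w=1$, and $-(d+1)$ does not occur for $w=L$. So $\lambda'$ is admissible. The labels $\pm(d+1)$ occur for different odd values of $a$ and form no conflict. Every conflict of $\lambda'$ is therefore mapped by $\pi$ to a conflict of $\lambda$. Finally, a query to $\lambda'$ costs at most one query to $\lambda$.
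\end{proof}

Let $q\geq2$ and $r\geq1$ be integers. Apply Lemma~\ref{lem:plane} with $m=q^r$, and then apply Lemma~\ref{lem:fold} with $f=q^2$ to each of the two sides $r-1$ times. The resulting grid has $2r$ sides, each of length $4q^2+1$ or $q^2$. Hence
\begin{equation}\label{eq:grid}
\Grid_{2r}(5q^2)\geq q^r/26.
\end{equation}

\subsection{From Grids to Schrijver Graphs}

\begin{lemma}\label{lem:reduction}
Let $r,M\geq1$, $k\geq6rM$, and $n\geq2k+2r$. Then $\Grid_{2r}(M)\leq4^r\cdot(T(n,k)+2)$.
\end{lemma}

\begin{proof}
Put $d=2r$ and $L=3M$, and let $\lambda$ be an admissible labeling of $[M]^d$. We construct a coloring $c$ of $S(n,k)$. A vertex $A$ with $\max A>2k+d$ gets the color $\max A-2k+1\in\{d+2,\ldots,n-2k+1\}$. These color classes are intersecting. The remaining vertices will be colored from $[d+1]$.

\paragraph{Coordinates.}
For a vertex $A\subseteq[2k+d]$, define $\sigma^A\in\{-1,0,1\}^{k+r}$ by setting $\sigma^A_j=1$ if $2j-1\in A$, $\sigma^A_j=-1$ if $2j\in A$, and $\sigma^A_j=0$ otherwise. Since $A$ is stable, this sequence is well defined, has exactly $r$ zeros, and never has $-1$ immediately followed by $1$. If $A$ and $A'$ are disjoint, then $\sigma^A_j=-\sigma^{A'}_j$ whenever both are nonzero. For $b\in[d]$, put
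\[J_b=\{(b-1)L+2,\ldots,bL+1\}\subseteq[k+r]\qquad\text{and}\qquad v_b(A)=(-1)^{b+1}\sum_{j\in J_b}\sigma^A_j.\]

Call $A$ \emph{regular} if $v_b(A)<L$ for all $b\in[d]$. In this case, for each odd $b$, the sequence $\sigma^A$ has a non-positive entry in $J_b$ and a non-negative entry in $J_{b+1}$, so it has a zero in $J_b\cup J_{b+1}$. This accounts for all $r$ zeros. Hence every $J_b$ contains at most one zero, and $\rho(A):=\sigma^A_1$ equals $1$ or $-1$. Put $u(A)=\rho(A)\cdot(v_1(A),\ldots,v_d(A))$. Disjoint regular vertices then satisfy
\begin{equation}\label{eq:regular}
\rho(A')=-\rho(A)\qquad\text{and}\qquad\|u(A)-u(A')\|_\infty\leq2.
\end{equation}

\paragraph{The coloring.}
Split $\{-L,\ldots,L\}$ into $M$ consecutive intervals of at least $6$ integers each. Let $\kappa:\{-L,\ldots,L\}^d\to[M]^d$ replace each coordinate by the index of its interval. Points at $\ell_\infty$-distance at most $6$ are sent to points at distance at most $1$.

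If $A$ is not regular, let $c(A)$ be the least $b$ with $v_b(A)=L$. If $A$ is regular, let $c(A)$ be the least $b\in[d]$ that has a \emph{witness}, namely a point $w\in\{-L,\ldots,L\}^d$ with
\[\|w-u(A)\|_\infty\leq2\qquad\text{and}\qquad\lambda(\kappa(w))=\rho(A)\cdot b.\]
If no $b$ has a witness, let $c(A)=d+1$. As $w$ ranges over the points within distance $2$ of $u(A)$, each coordinate of $\kappa(w)$ takes at most two values. We compute $c(A)$ by querying all of these at most $2^d$ points $\kappa(w)$.

\paragraph{Correctness.}
Let $\{A,A'\}$ be a monochromatic edge. Its color lies in $[d+1]$. If the color is $d+1$, then both vertices are regular. By~\eqref{eq:regular}, the point $w=u(A)$ is then a witness for one of them, a contradiction. So the color is some $b\in[d]$.

Suppose that $A$ is not regular, so $v_b(A)=L$. Disjointness gives $v_b(A')\leq0$, so $A'$ is regular and has a witness $w$ for $b$. Since $\sigma^{A'}$ has at most one zero in $J_b$, we get $v_b(A')\leq-L+1$. If $\rho(A')=1$, then $w_b\leq-L+3$, so $\kappa(w)$ has $b$th coordinate $1$ and label $b$. If $\rho(A')=-1$, then $w_b\geq L-3$, so $\kappa(w)$ has $b$th coordinate $M$ and label $-b$. Both cases contradict admissibility.

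By symmetry, both $A$ and $A'$ are regular. By~\eqref{eq:regular}, their witnesses $w$ and $w'$ are at distance at most $6$, and $\kappa(w)$ and $\kappa(w')$ have opposite labels. These two points form a conflict. So we find a conflict by simulating an algorithm for the \SchrijverP{} problem on $c$ and then computing the colors of the two vertices that it returns.
\end{proof}

The dependence on $n$ comes from a simpler family of colorings.

\begin{lemma}\label{lem:n}
For all $n\geq2k$, $T(n,k)+2\geq n/(4k^2)$.
\end{lemma}

\begin{proof}
For a uniformly random permutation $\pi$ of $[n]$, put $c(A)=\min(\pi(A)\cup\{n-2k+1\})$. All color classes but the last are intersecting. Hence $\pi$ maps both endpoints of any monochromatic edge into the set of the $2k$ largest values. Reveal $\pi$ on the elements of every queried vertex and of the two returned vertices. At most $k(T(n,k)+2)$ values are revealed, and they are drawn uniformly without replacement. By the union bound, $1/2\leq k(T(n,k)+2)\cdot2k/n$.
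\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $T=T(n,k)$. There are at least three colors, so on a uniformly random coloring an algorithm with at most one query succeeds with probability at most $1/3$. Thus $T\geq2$.

Put $g=\min(n-2k,k)$ and $\Psi=\binom{k+g}{g}$. If $g=n-2k$ then $N(n,k)\leq n\Psi$, and if $g=k$ then $2^k\leq\Psi$. So it suffices to prove that $n\Psi\leq T^{O(1)}$. Since $\Psi\geq k$, Lemma~\ref{lem:n} gives $n\leq4\Psi^2(T+2)$. It remains to show that $\Psi\leq T^{O(1)}$.

Let $K=30\cdot16^2$. If $k<K$, then $\Psi$ is bounded by a constant. Otherwise $g\geq2$, and we set
\[r=\min\big(\lfloor g/2\rfloor,\lfloor k/K\rfloor\big)\geq\frac{g}{2K}\qquad\text{and}\qquad q=\Big\lfloor\sqrt{k/(30r)}\Big\rfloor\geq16.\]
Lemma~\ref{lem:reduction} applies with $M=5q^2$. Together with~\eqref{eq:grid} it gives
\[26(T+2)\geq(q/4)^r\geq q^{r/2}.\]
On the other hand, $2ek/g\leq3k/r\leq90(q+1)^2\leq q^4$. Therefore
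\[\Psi\leq(2ek/g)^g\leq q^{8Kr}\leq\big(26(T+2)\big)^{16K}\leq T^{O(1)}.\qedhere\]
\end{proof}

\subsection{Kneser Graphs}

The reduction above uses stability in an essential way. For Kneser graphs we obtain a weaker bound from the absence of short odd cycles, by letting an adversary color the queried vertices online. A superpolynomial bound already follows in this way from the online coloring algorithm of Yoneda and Yoneda~\cite{YY26} for graphs of large odd girth. Our adversary knows the whole graph, so it can use a simple hierarchical clustering in the style of Awerbuch, Goldberg, Luby, and Plotkin~\cite{AGLP89}.

\begin{proposition}\label{prop:kneser}
For $n\geq2k+\sqrt k$, every deterministic algorithm for the \KneserP{} problem on $K(n,k)$ makes $k^{\Omega(\log k)}$ queries in the worst case.
\end{proposition}

\begin{proof}
Let $k$ be large and put $d=\lfloor\sqrt k\rfloor$. We may assume that the algorithm never repeats a query and that it queries the two vertices that it returns. Color the vertices not contained in $[2k+d]$ as in Lemma~\ref{lem:reduction}. This leaves $d+1$ colors for $K(2k+d,k)$, and all distances below refer to this graph. Two vertices $A,A'$ with a common neighbor satisfy $|A\setminus A'|\leq d$. Hence a closed walk of length $2a+1$ has $ad\geq k$, so every odd closed walk is longer than $2\sqrt k$.

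Put $h=\lfloor\log_4\sqrt k\rfloor$, $\Delta=\lfloor d/(2h)\rfloor$, and $r_j=4^j-1$. The adversary keeps initially empty sets $H_0,\ldots,H_{h-1}$ of vertices, each member carrying a tag from $[\Delta]$. Suppose that $A$ is queried and that there is no $j$ for which $H_j$ has a member within distance $r_j$ of $A$. The adversary then takes the least $j<h$ for which fewer than $\Delta$ members of $H_j$ are within distance $2r_j+1$ of $A$, and adds $A$ to $H_j$ with a tag that none of them carries. If there is no such $j$, it gives up. Unless it gives up, there are now $j$ and $Z\in H_j$ with $Z$ within distance $r_j$ of $A$. The color of $A$ is the triple consisting of $j$, the tag of $Z$, and the parity of the distance from $A$ to $Z$. At most $2h\Delta\leq d$ colors are used.

Suppose that two adjacent vertices get the same color. Their vertices $Z$ have the same tag and are within distance $2r_j+1$, so they coincide. This gives an odd closed walk of length at most $2r_j+1\leq2\sqrt k$, which is impossible. So the algorithm cannot finish before the adversary gives up on some vertex $A$.

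At that point put $H_h=\{A\}$. For $j<h$, every member of $H_{j+1}$ has at least $\Delta$ members of $H_j$ within distance $2r_j+1$. Distinct members of $H_{j+1}$ are at distance greater than $r_{j+1}\geq2(2r_j+1)$. Thus $|H_j|\geq\Delta|H_{j+1}|$, and the number of queries is at least $|H_0|\geq\Delta^h=k^{\Omega(\log k)}$.
\end{proof}

\section{The \Agree{} Problem}\label{sec:agree}

We use the following reduction, which is implicit in~\cite{MS19}.

\begin{proposition}[{\cite[Proposition~6.3]{HavFPT}}]\label{prop:agree}
A deterministic algorithm for the \KneserP{} problem with running time $\tau(n,k)$ yields a deterministic algorithm for the \Agree{} problem with $m$ items and $\ell<m$ agents whose running time is $\tau(m,\lceil\frac{m-\ell}{2}\rceil)\cdot m^{O(1)}$.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:agree}]
Apply Proposition~\ref{prop:agree} to the algorithm of Theorem~\ref{thm:main}.
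\end{proof}

\end{document}
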